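# With $r$ parameters, $2r+1$ experiments are as informative as all experiments, even when measurements have errors

Claude

*Autonomous unpublished manuscript*

## Abstract

A theorem of Sontag says that, for an analytic system of differential equations with $r$ unknown parameters, $2r+1$ random experiments with exact measurements separate any two parameters that can be separated at all. How much is lost by using so few experiments when the measurements are not exact? We show that only a constant factor is lost. On compact sets, the outcome of every experiment is a Lipschitz function of the $2r+1$ measured outcomes. No identifiability or rank hypothesis is needed, and the Lipschitz constant has a polynomial tail. With step inputs, all the measurements can be taken from a single run. If the system is merely Lipschitz in its parameters, $2r+1$ experiments still identify, but the stability is logarithmic and in general no better.

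## 1 Introduction

A model fitted to a few measurements is expected to predict the experiments that were not performed. Sontag [13] proved that, for an analytic model with $r$ parameters, an exact fit to $2r+1$ randomly chosen experiments predicts all others exactly. We ask the quantitative question: *if the fit is accurate to within $\varepsilon$, how accurate are the predictions?* The answer is: *to within a constant times $\varepsilon$.*

Existing stability results either give up the number $2r+1$ or add hypotheses. Cârstea [6] obtains Hölder estimates from a finite but unspecified number of measurements. Alberti, Poletti, Sanna and Santacesaria [1] extend Sontag's theorem to inverse problems, and ask whether even a Hölder estimate holds with a nonrandom exponent and high probability. Alberti, Sanna and Santacesaria [2] prove Lipschitz estimates under rank conditions, which force the parameters to be identifiable and the sensitivities to be nondegenerate. They leave the law of the constant open. Section 5 has a fuller comparison.

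As in [13], the systems have the form

$$\dot z=f(z,u,x),\qquad z(0)=\chi(x),\qquad y=h(z,u,x), \tag{1}$$

with state $z$, input $u$, output $y\in\mathbb R^p$, and a constant parameter $x$ in a space $\mathbb X$ of dimension $r$. An *experiment* $\lambda\in\Lambda$ selects an input $u(t)=\mu(\lambda,t)$, and the *response* $\beta(x,\lambda)$ is the resulting value $y(1)$. Variable measurement times are included by rescaling time [13, Remark 1.2].

### 1.1 An Example

Consider the operon model studied in [13]:

$$\dot z_1=\frac{z_2^m}{1+z_2^m}-az_1,\qquad \dot z_2=z_1-bz_2,\qquad y=z_1 .$$

The five positive parameters are $z_1(0),z_2(0),m,a,b$, and an experiment is a choice of measurement time. A two-dimensional family of parameters produces the same output $y\equiv1$, so no estimate for the parameters themselves is possible. Our theorem nevertheless applies. Choose 11 times at random, and fix a compact set of parameters and a compact interval of positive times. Two parameters whose outputs agree to within $\varepsilon$ at the 11 times then have outputs that agree to within $C\varepsilon$ on the whole interval.

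Such a conclusion does not follow from exact identification. For $\dot z=(x+u)^3$, $z(0)=0$, $y=z$, with constant input $u\equiv\lambda$, any one experiment $\lambda$ determines $x$. But the parameters $-\lambda$ and $-\lambda+\varepsilon$ differ by $\varepsilon^3$ in that experiment, and by order $\varepsilon$ in every other one. A good set of experiments has to detect the limits of normalized differences of responses, as well as the differences themselves.

### 1.2 The Main Results

For a set or list $L$ of experiments, write

$$d_L(x_1,x_2)=\sup_{\lambda\in L}|\beta(x_1,\lambda)-\beta(x_2,\lambda)| .$$

A list $w=(\lambda_1,\dots,\lambda_q)$ is *stable on* $K\subseteq\mathbb X$ if for each compact $L\subseteq\Lambda$ there is a $C$ such that

$$d_L(x_1,x_2)\le C\,d_w(x_1,x_2)\qquad\text{for all }x_1,x_2\in K. \tag{2}$$

It is *stable* if it is stable on every compact $K$.

**Theorem 1** *Consider an analytic system with $r$ parameters, and let $q\ge 2r+1$.*

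*(a) A random list of $q$ experiments is stable.*

*(b) Fix compact $K$ and $L$, and let $C(w)$ be the least constant in (2). Draw the experiments independently from a distribution with bounded density and compact support. There are an integer $\nu\ge1$, independent of $q$, and a constant $A$ such that*

$$\Pr\{C(w)>T\}\le A\,T^{-(q-2r)/\nu}\qquad(T\ge1).$$

*If $\Lambda=\mathbb R^m$ and $\beta$ is linear in $\lambda$, one may take $\nu=1$.*

*(c) For each $r$ there are a polynomial system and a compact $K$ on which no list of $2r$ experiments is stable. For this system, the exponent $q-2r$ in (b) is attained.*

The terms have the same meaning as in [13]. In an *analytic system*, the state space $M$, the input-value space $U$, and $\mathbb X$ and $\Lambda$ are second countable real-analytic manifolds, with $\Lambda$ connected. The maps $f,\chi,h,\mu$ are analytic, and solutions exist on $[0,1]$. Thus $\beta$ is analytic. A property holds for a *random* list if it holds on a subset of $\Lambda^q$ that is both residual and of full measure. Taking $K=\{x_1,x_2\}$ and $L=\{\lambda\}$ in (a) recovers the main theorem of [13].

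**Remark 1.1** Suppose that the data are within $\varepsilon$ of the response of the true parameter $x\in K$, and that $\hat x\in K$ fits the data to within $\varepsilon$. Then $d_L(x,\hat x)\le2C\varepsilon$. Moreover, any estimate $|R(x_1)-R(x_2)|\le\omega(d_L(x_1,x_2))$ for a quantity $R$, with $\omega$ nondecreasing, remains true with $Cd_w$ in place of $d_L$. If all parameters are distinguishable, the Łojasiewicz inequality, applied to one stable list, bounds the distance between parameters in $K$ by a Hölder modulus. Every stable list then inherits the same exponent. □

**Remark 1.2** In (a), $r$ may be replaced by the number $\rho\le r$ of parameter combinations that affect an output. This is the largest dimension of $\operatorname{span}\{d_x\beta^j(x,\lambda):\lambda\in\Lambda\}$, over all $x$ and all output coordinates $j$. Also, for stability on a compact subanalytic set of dimension $d$, such as a set of sparse parameters, almost any $2d+1$ experiments suffice. □

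Theorem 1 restarts the system for each experiment. Restarting is unnecessary if step inputs are available. Assume that $U$ is connected and that, for constant inputs, all solutions of the differential equation exist for all positive times. A *step input* is a list $v=((u_1,s_1),\dots,(u_l,s_l))$ of values $u_i\in U$ and durations $s_i>0$. We write $\beta(x,v)$ for the output at the end of its last step. Fix a compact subanalytic $K\subseteq\mathbb X$, for instance a closed box, and a compact $S\subseteq M$. Call $v$ *confined* if it keeps the trajectories of all $x\in K$ inside $S$.

**Theorem 2** *There is an integer $N$ such that almost every confined input $v$ with $(2r+1)N$ steps has the following property. Let $w$ consist of the initial segments of $v$ with $N,2N,\dots,(2r+1)N$ steps. Let $L$ be any set of confined step inputs with values in a compact subset of $U$ and with bounded total duration. Then (2) holds for some $C$.*

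The inputs in $L$ may switch arbitrarily often.

Finally, we determine what analyticity in the parameter contributes. Let $\mathbb X\subseteq\mathbb R^r$ and $\Lambda\subseteq\mathbb R^m$ be open, with $\Lambda$ connected. Call $\beta$ *Lipschitz-analytic* if, for all compact $K\subseteq\mathbb X$ and $L\subseteq\Lambda$, the functions $\beta(x,\cdot)$, $x\in K$, extend holomorphically to a connected complex neighborhood $\Omega$ of $L$, and $x\mapsto\beta(x,\cdot)$ is Lipschitz from $K$ to $H^\infty(\Omega)$. By Gronwall's inequality, this holds for (1) if $\chi$ is locally Lipschitz, and $f$ and $h$ extend locally to functions holomorphic in $(z,u)$ and uniformly Lipschitz in $x$.

**Theorem 3** *(a) If $\beta$ is Lipschitz-analytic, a random list of $2r+1$ experiments separates every distinguishable pair of parameters. For almost every such list $w$, and all compact $K$ and $L$, there are $C,\gamma>0$ such that*

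$$d_L\le C\,\bigl(\log(2+1/d_w)\bigr)^{-\gamma}\quad\text{on }K\times K .$$

*(b) For each $k\ge1$ there are a Lipschitz-analytic system with $r=1$, of class $C^k$ in the parameter, and compact $K$ and $L$, with the following property. If $w$ is any finite list, $\omega$ is nondecreasing, and $d_L\le\omega(d_w)$ on $K\times K$, then $\omega(\delta)\ge(\log(1/\delta))^{-\gamma}$ for some $\gamma>0$ and all small $\delta>0$.*

Section 2 proves the positive results for abstract families of functions. Section 3 gives the examples that limit them. Section 4 returns to systems and proves the three theorems, and Section 5 discusses related work.

## 2 Stability for Maps

We use the basic facts on dimension and stratification of subanalytic sets [4], together with three classical theorems.

- *Uniformization* [4, Theorem 0.1]. A compact subanalytic set is the image, under an analytic map, of a compact analytic manifold of the same dimension.
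- *Noetherianity* [7]. The ring of germs of analytic functions along a compact semianalytic subset of an analytic manifold is Noetherian.
- *Resolution* [9], [4, §4]. Let $a\not\equiv0$ be analytic on a connected manifold. There is a proper analytic surjection $\sigma$ onto it, from a manifold of the same dimension, such that $a\circ\sigma$ is, in suitable coordinates centered at any point, a monomial times a nonvanishing function.

### 2.1 Analytic Case: $2r+1$ Experiments are Enough

Let $Y$ be an analytic manifold and $\Lambda$ a $\sigma$-finite measure space. Let $g_\lambda$, $\lambda\in\Lambda$, be real analytic functions on $Y$, with $g_\lambda(y)$ measurable in $\lambda$. In applications, $Y=\mathbb X^2$ and $g_\lambda$ is a difference of two responses. We assume:

**(Z)** For each $y\in Y$, every finite linear combination $\lambda\mapsto\sum_\alpha c_\alpha\,\partial^\alpha g_\lambda(y)$ of derivatives in $y$ is either identically zero or nonzero almost everywhere.

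For compact $K$, let $\|g\|_{k,K}$ be the maximum on $K$ of the absolute values of the derivatives of $g$ of order at most $k$, computed in finitely many fixed charts.

**Theorem 4** *Assume (Z), and let $K\subseteq Y$ be compact and subanalytic. Let $s$ be the smaller of $\dim K$ and $\max_y\dim\operatorname{span}\{dg_\lambda(y):\lambda\in\Lambda\}$, and let $q>s$. There is an integer $k$ such that, for almost every $(\lambda_1,\dots,\lambda_q)$, there is a $C$ with*

$$|g_\lambda(y)|\le C\,\|g_\lambda\|_{k,K}\,\max_i|g_{\lambda_i}(y)|\qquad\text{for all }\lambda\in\Lambda,\ y\in K .$$

The proof needs two lemmas. The first divides out the common zeros of the family without raising the dimension. Write $V=(-2,2)^n$ and $Q=[-1,1]^n$.

**Lemma 2.1** Let $\mathcal F$ be any family of analytic functions on $Y$, and let $K$ be compact and subanalytic. Then $K$ is the union of a set on which all members of $\mathcal F$ vanish and finitely many sets $\pi(Q)$. Here each $\pi:V\to Y$ is analytic, $n\le\dim K$, and $\pi(V)\subseteq K$. For each $\pi$ there is a $g_0\in\mathcal F$ such that

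$$g_0\circ\pi=t^\kappa e(t),\qquad g\circ\pi=(g_0\circ\pi)\,\hat g\quad\text{for all }g\in\mathcal F,$$

where $t^\kappa$ is a monomial, $e$ and $\hat g$ are analytic on $V$, and $e$ has no zeros.

*Proof.* By uniformization, $K=\psi(Y')$ with $Y'$ a compact manifold. We treat its finitely many components separately, discarding those on which every $g\circ\psi$ vanishes. On a remaining component, the ideal generated by the functions $g\circ\psi$ is generated by finitely many of them, say $a_1,\dots,a_l$.

Apply resolution to $a=\sum a_i^2$. Since $a\ge0$, near each point we have $a\circ\sigma=t^{2\kappa}\cdot(\text{unit})$. Hence $|a_i\circ\sigma|\le C|t^\kappa|$. This forces every monomial in the Taylor series of $a_i\circ\sigma$ to be divisible by $t^\kappa$. So $a_i\circ\sigma=t^\kappa b_i$ with $b_i$ analytic.

The sum $\sum b_i^2$ is a unit, so some $b_i$, say $b_1$, is nonzero at the center. Shrink and rescale the chart so that it is $V$ and $b_1$ has no zeros on it. Let $\pi$ be $\psi\circ\sigma$ in this chart, and let $g_0$ be the member of $\mathcal F$ that gives $a_1$. If $g\circ\psi=\sum c_ia_i$, then $\hat g=\sum(c_i\circ\sigma)\,b_i/b_1$ is analytic on all of $V$. The domain of $\sigma$ is compact, so finitely many of the cubes $Q$ cover it. ∎

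We record two formulas for $\hat g$. For $t\in V$, let $\kappa(t)$ be obtained from $\kappa$ by setting to zero the entries at which $t_i\neq0$. The Leibniz rule gives

$$\hat g(t)=\frac{\partial^{\kappa(t)}(g\circ\pi)(t)}{\kappa(t)!\;t^{\kappa-\kappa(t)}\,e(t)} . \tag{3}$$

Thus $\hat g(t)$ is a linear combination of derivatives of $g$ at $\pi(t)$, with coefficients independent of $g$. Taylor's formula with integral remainder, applied in each variable, gives

$$e(t)\,\hat g(t)=\int_{[0,1]^n}\bigl(\partial^\kappa(g\circ\pi)\bigr)(\theta_1t_1,\dots,\theta_nt_n)\,d\mathfrak m(\theta), \tag{4}$$

where $\mathfrak m$ is a finite measure depending only on $\kappa$. In particular, $\max_Q|\hat g|\le A\|g\|_{|\kappa|,K}$ with $A$ independent of $g$. Formula (4) also shows that if $g$ depends analytically on further variables, then $\hat g$ is jointly analytic in $t$ and those variables.

**Lemma 2.2** Let $\mathcal H$ be a family of analytic functions on $V$ whose differentials span a space of dimension at most $s$ at each point, and let $q>s$. Let $E$ be a $\sigma$-finite measure space. For $1\le i\le q$, let $\varphi_{\omega_1\dots\omega_i}\in\mathcal H$ have values that depend measurably on $(\omega_1,\dots,\omega_i)\in E^i$. Suppose that, for every $i$, every $t\in V$ and all $\omega_1,\dots,\omega_{i-1}$,

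$$\varphi_{\omega_1\dots\omega_i}(t)\ne0\quad\text{for almost every }\omega_i .$$

Then, for almost every $\omega\in E^q$, the functions $\varphi_{\omega_1},\dots,\varphi_{\omega_1\dots\omega_q}$ have no common zero in $Q$.

*Proof.* Define the *rank* of a connected analytic submanifold $Z\subseteq V$ to be the largest dimension of $\operatorname{span}\{d(\varphi|_Z)(t):\varphi\in\mathcal H\}$ for $t\in Z$. Suppose that $\varphi\in\mathcal H$ is not identically zero on $Z$. Its zero set in $Z$ is a countable union of connected analytic submanifolds $Z'$. We claim that each has smaller rank than $Z$. In particular, there are none if $Z$ has rank $0$.

Otherwise, let $j$ be the common rank. Choose $t\in Z'$ and $\varphi_1,\dots,\varphi_j\in\mathcal H$ whose differentials are independent on $T_tZ'$. Near $t$ in $Z$, these differentials remain independent, and their span contains $d\varphi$. So $\varphi=\Phi(\varphi_1,\dots,\varphi_j)$ there, for some function $\Phi$. The map $(\varphi_1,\dots,\varphi_j)$ restricted to $Z'$ is a submersion at $t$, and $\varphi=0$ on $Z'$. Hence $\Phi$ vanishes near the image of $t$. Then $\varphi$ vanishes near $t$ in $Z$, and so on all of $Z$, a contradiction.

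Now suppose that the common zero set of the first $i-1$ functions is a countable union of connected submanifolds of rank at most $s-i+1$. This is true for $i=1$. Pick one point in each submanifold. For almost every $\omega_i$, the next function is nonzero at all these points, and the claim lowers the rank bound by one. After $s+1$ steps, no zeros remain.

The set of $\omega$ that admit a common zero in $Q$ is measurable, because a minimum over $Q$ can be computed as an infimum over a countable dense subset. By Tonelli's theorem, it is null. ∎

**Proof of Theorem 4**

Apply Lemma 2.1 to $\{g_\lambda\}$, and fix one of the maps $\pi$. Where $g_0\circ\pi\ne0$, the quotient rule shows that each $d\hat g_\lambda$ lies in the span of the differentials $d(g_{\lambda'}\circ\pi)$, $\lambda'\in\Lambda$. That span has dimension at most $s$. By continuity, the $d\hat g_\lambda$ span a space of dimension at most $s$ at every point of $V$.

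For fixed $t$, formula (3) shows that $\lambda\mapsto\hat g_\lambda(t)$ is a function of the kind considered in (Z). It takes the value $1$ at the index of $g_0$, so it is nonzero almost everywhere. By Lemma 2.2,

$$c(w):=\min_\pi\,\min_{t\in Q}\,\max_i|\hat g_{\lambda_i}(t)|>0 \tag{5}$$

for almost every $w$. Let $k$ be the largest $|\kappa|$. At $y=\pi(t)$ with $t\in Q$, we have $|g_0(y)|\le c(w)^{-1}\max_i|g_{\lambda_i}(y)|$. Therefore

$$|g_\lambda(y)|=|\hat g_\lambda(t)|\,|g_0(y)|\le\frac{A}{c(w)}\,\|g_\lambda\|_{k,K}\,\max_i|g_{\lambda_i}(y)| . \tag{6}$$

At the remaining points of $K$, every $g_\lambda$ vanishes. ∎

**Remark 2.3** Theorem 4 covers the Gaussian measurements of [1]. Let $F$ be an analytic map from $\mathbb X$ to the bounded bilinear forms on a separable real Hilbert space. Take $\lambda=(a,b)$, with $a$ and $b$ independent nondegenerate Gaussian vectors, and $g_\lambda(x_1,x_2)=(F(x_1)-F(x_2))(a,b)$. A nonzero bounded bilinear form is almost surely nonzero, so (Z) holds. Also, $\|g_\lambda\|_{k,K^2}\le A\|a\|\|b\|$. Hence, on a compact subanalytic set $K$ of dimension $d$, almost surely

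$$\|F(x_1)-F(x_2)\|\le C\max_{i\le2d+1}\bigl|(F(x_1)-F(x_2))(a_i,b_i)\bigr| .$$

The same argument applies to multilinear forms. □

### 2.2 The Size of the Constant

Suppose now that $\Lambda$ is a connected analytic manifold of dimension $m\ge1$ and that $g_\lambda(y)$ is jointly analytic. Then (Z) holds. By (4), the functions $\hat g_\lambda(t)$ are jointly analytic, so the function $c$ in (5) is continuous.

**Proposition 2.4** Let $\dim K\le n<q$. Draw the $\lambda_i$ independently from a distribution with bounded density and compact support $L_0$. There is an integer $\nu\ge1$, independent of $q$, such that

$$\Pr\{c(w)<\varepsilon\}=O(\varepsilon^{(q-n)/\nu}).$$

If $\Lambda=\mathbb R^m$ and $g_\lambda$ is linear in $\lambda$, one may take $\nu=1$.

*Proof.* It suffices to treat one map $\pi$. For each $t$, the analytic function $\lambda\mapsto\hat g_\lambda(t)$ is not identically zero. Its order of vanishing is therefore finite, and it is upper semicontinuous in $(t,\lambda)$. Let $\nu\ge1$ bound this order on $Q\times L_0$. In the linear case, $\nu=1$ works by (3).

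Near a zero in $Q\times L_0$, choose coordinates $\lambda=(\xi,\tau)\in\mathbb R^{m-1}\times\mathbb R$ in which the order of vanishing in $\tau$ is at most $\nu$. By Weierstrass preparation, on a compact box around this zero, $\hat g_\lambda(t)$ is a unit times a monic polynomial $P(t,\xi,\tau)$ of degree at most $\nu$ in $\tau$. The interiors of finitely many such boxes cover the zeros. Outside them, $|\hat g_\lambda(t)|$ is bounded away from zero on $Q\times L_0$.

For each box, let $Z$ be the set of $(t,\xi,\tau)$ such that $(t,\xi)$ lies in the base of the box and $\tau$ is the real part of a complex root of $P(t,\xi,\cdot)$. This set is compact and subanalytic, with finite fibers over $(t,\xi)$. Factoring $P$ shows that a point of the box with $|\hat g_\lambda(t)|<\varepsilon$ can be moved into $Z$ by changing $\tau$ by $O(\varepsilon^{1/\nu})$.

Consequently, for small $\varepsilon$, if $\max_i|\hat g_{\lambda_i}(t)|<\varepsilon$ for some $t\in Q$, then $w$ lies, in coordinates, within $O(\varepsilon^{1/\nu})$ of one of finitely many sets

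$$B=\{(\lambda_1',\dots,\lambda_q'):\ \text{for some }t,\ (t,\lambda_i')\in Z_i\text{ for all }i\}\subseteq\mathbb R^{mq}.$$

Here each $Z_i$ is one of the sets $Z$. By finiteness of the fibers, $B$ is a compact subanalytic set of dimension at most $n+q(m-1)$. By uniformization, it is covered by $O(\delta^{-n-q(m-1)})$ balls of radius $\delta$. Its $\delta$-neighborhood thus has volume $O(\delta^{q-n})$. Take $\delta$ of order $\varepsilon^{1/\nu}$. ∎

### 2.3 Nonanalytic Case: $2r+1$ Experiments Still Identify

Without analyticity in the parameter, we count dimensions by covering. Multiple zeros are the obstacle to this method. We avoid them by passing to a derivative whose zero is simple.

**Lemma 2.5** Let $W\subseteq\mathbb R^m$ be a finite union of closed cubes. Let $\varphi$ be a real $C^2$ function whose second derivatives on $W$ are bounded by $B\ge1$, and let $0<\eta\le1$. For each $l$, the set $\{\lambda\in W:|\varphi|\le\varepsilon,\ |\partial_l\varphi|\ge\eta\}$ has measure at most $C_WB\varepsilon/\eta^2$.

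*Proof.* In each cube, cut each segment parallel to the $l$-th axis into $O(B/\eta)$ intervals of length at most $\eta/(2B)$. On an interval that meets the set, $|\partial_l\varphi|\ge\eta/2$. So the set occupies a length of at most $4\varepsilon/\eta$ in that interval. Now integrate over the segments. ∎

**Proposition 2.6** Let $\Lambda\subseteq\mathbb R^m$ be open. Let $\mathcal D$ be a set of smooth maps $\Lambda\to\mathbb R^p$, none of which vanishes to infinite order at any point. Suppose that $\mathcal D$ has zero $q$-dimensional Hausdorff measure in the seminorm of $C^k(W)$, for every $k$ and every finite union $W\subseteq\Lambda$ of closed cubes. Then, for almost every $w\in\Lambda^q$, no member of $\mathcal D$ vanishes at all points of $w$.

*Proof.* Suppose that $g\in\mathcal D$ vanishes at every $\lambda_i$. By looking at a nonzero derivative of lowest order, we find $\alpha_i,l_i,j_i$ and $\eta\in(0,1]$ such that

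$$\partial^{\alpha_i}g^{j_i}(\lambda_i)=0,\qquad|\partial_{l_i}\partial^{\alpha_i}g^{j_i}(\lambda_i)|\ge\eta\qquad(1\le i\le q).$$

Let $k=\max|\alpha_i|$. By taking a countable union, we may fix these indices, $\eta$, a set $W$ containing the $\lambda_i$, and a bound $B$ for $g$ in $C^{k+2}(W)$.

Cover the members of $\mathcal D$ that obey this bound by subsets of $C^{k+1}(W)$-diameter at most $\varepsilon_a\le\eta/2$, with $\sum_a\varepsilon_a^q$ arbitrarily small. Pick one member $g_a$ of each subset. If $g$ is in the subset of $g_a$, then each $\lambda_i$ belongs to the set of Lemma 2.5 for $\partial^{\alpha_i}g_a^{j_i}$, with thresholds $\varepsilon_a$ and $\eta/2$. The lists in question therefore have outer measure $O(\sum_a\varepsilon_a^q)$. ∎

For holomorphic functions, the same idea gives a modulus of continuity.

**Proposition 2.7** Let $\Omega\subseteq\mathbb C^m$ be open and connected, and let $W\subseteq\Omega\cap\mathbb R^m$ be a finite union of closed cubes. Let $\mathcal D$ be a subset of the unit ball of $H^\infty(\Omega)$ whose members are real on $W$. Suppose that $\mathcal D$ can be covered by $O(\varepsilon^{-n})$ balls of radius $\varepsilon$, and let $q>n$. There is a $\gamma>0$ such that, for almost every $w\in W^q$, there is a $C$ with

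$$\max_W|g|\le C\bigl(\log(2+1/\max_i|g(\lambda_i)|)\bigr)^{-\gamma}\qquad\text{for all }g\in\mathcal D .$$

*Proof.* Choose $R\le1$ so that the closed polydiscs of radius $3R$ about points of $W$ lie in $\Omega$. Put $c_\alpha(g,\lambda)=R^{|\alpha|}\partial^\alpha g(\lambda)/\alpha!$. Cauchy's estimates give $|c_\alpha|\le2^{-|\alpha|}\|g\|_\infty$ within distance $R$ of $W$. So the first and second derivatives of $c_\alpha(g,\cdot)$ on $W$ are bounded by $B\|g\|_\infty$, with $B$ independent of $\alpha$. Note also that $|\partial_lc_\alpha|\ge|c_{\alpha+e_l}|$.

The three circles theorem, applied along chains of polydiscs, gives a $\theta>0$ such that

$$\max_W|g|\le\Bigl(\sum_\alpha|c_\alpha(g,\lambda)|\Bigr)^\theta\qquad(g\in\mathcal D,\ \lambda\in W).$$

Since the terms decay geometrically, there is an integer $a$ such that, for every integer $k\ge1$ and every $\lambda\in W$,

$$\max_W|g|\ge e^{-k}\ \Longrightarrow\ |c_\alpha(g,\lambda)|\ge e^{-ak}\text{ for some }|\alpha|\le ak. \tag{7}$$

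Fix an integer $b\geq2$ with $b(q-n)\ge2q+1$. For a given $k$, set $J=qak$ and $\eta_j=\exp(-akb^j)$. Let $E_k$ be the set of $w$ for which some $g\in\mathcal D$ satisfies $\max_W|g|\ge e^{-k}$ and $\max_i|g(\lambda_i)|<\eta_{J+1}$.

Given such $w$ and $g$, and $0\le j\le J+1$, let $o_i(j)$ be the least $|\alpha|$ for which $|c_\alpha(g,\lambda_i)|\ge\eta_j$. By (7), $1\le o_i(j)\le ak$. Each $o_i$ is nonincreasing in $j$. Hence there is a $j\le J$ with $o_i(j)=o_i(j+1)$ for all $i$. Write a multi-index attaining $o_i(j)$ as $\alpha_i+e_{l_i}$. Then

$$|c_{\alpha_i}(g,\lambda_i)|<\eta_{j+1},\qquad|\partial_{l_i}c_{\alpha_i}(g,\lambda_i)|\ge\eta_j .$$

For large $k$, these inequalities persist up to a factor $2$ when $g$ is replaced by a nearest point of an $\eta_{j+1}$-net of $\mathcal D$. By Lemma 2.5, the lists corresponding to one choice of $j$, $(\alpha_i)$ and $(l_i)$ have outer measure at most a constant times

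$$\eta_{j+1}^{-n}\,(\eta_{j+1}/\eta_j^2)^q=\eta_j^{\,b(q-n)-2q}\le e^{-ak}.$$

The number of choices is polynomial in $k$. By the Borel–Cantelli lemma, almost every $w$ lies outside $E_k$ for all $k\ge k_0(w)$. For these $k$, the inequality $\max_W|g|\ge e^{-k}$ implies

$$\max_i|g(\lambda_i)|\ge\eta_{J+1}\ge\exp(-e^{k/\gamma}),$$

where $\gamma>0$ depends only on $a,b,q$. For $g\neq0$, take the least $k\ge k_0(w)$ with $\max_W|g|\ge e^{-k}$. This gives the stated estimate. ∎

## 3 Examples

Each response below is realized by the system $\dot z=\beta(x,u)$, $z(0)=0$, $y=z$, with constant inputs $u\equiv\lambda$.

### 3.1 The Bound $2r+1$ is Best Possible on Compact Sets

The example in [13] that requires $2r+1$ experiments uses unbounded spirals. For stability we need a compact example.

**Lemma 3.1** There are a polynomial map $F:\mathbb R^r\to\mathbb R^{2r+1}$ and a compact $K\subseteq\mathbb R^r$ such that every line through the origin contains a nonzero vector $F(x_1)-F(x_2)$ with $x_1,x_2\in K$.

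*Proof.* Let $K$ be the union of pairwise disjoint translates $A_j,B_j$ of $[-2,2]^r$, for $1\le j\le2r+1$. Identify $A_j\times B_j$ with $[-2,2]^{2r}$. Choose $F_0$, affine on each cube, so that for $\xi=(x_1,x_2)\in A_j\times B_j$, the vector $F_0(x_1)-F_0(x_2)$ has $j$-th coordinate $1$ and remaining coordinates $\xi$.

Let $F$ be a polynomial map within $1/4$ of $F_0$ on $K$, in the maximum norm. The corresponding coordinates of $F(x_1)-F(x_2)$ are $1+e(\xi)$ and $\xi+e'(\xi)$, where $|e|,|e'|\le1/2$.

Every line contains a vector whose $j$-th coordinate is $1$, for some $j$, and whose remaining coordinates form a vector $v'$ with $|v'|\le1$. The map $\xi\mapsto(1+e(\xi))v'-e'(\xi)$ sends $[-2,2]^{2r}$ into itself. A fixed point, which exists by Brouwer's theorem, gives the required pair. ∎

Take $\beta(x,\lambda)=F(x)\cdot\lambda$ with $\Lambda=\mathbb R^{2r+1}$. Any $2r$ experiments are orthogonal to some unit vector $v$. They fail to separate the distinguishable pair associated with the line through $v$.

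Next, let $L$ be the Euclidean unit ball, and draw $q>2r$ experiments uniformly from it. Choose a unit vector $v$ orthogonal to the first $2r$. With probability at least $cT^{-(q-2r)}$, all the others satisfy $|v\cdot\lambda_i|<1/T$, and then $C(w)>T$. This proves Theorem 1(c).

### 3.2 Two Limits of the Lipschitz Estimate

Inequality (2) says that, on $K$, each response $\beta(\cdot,\lambda)$ is a Lipschitz function of the measured responses. This function need not be differentiable. Take $\beta((a,b),\lambda)=(a+\lambda b)^N$ with $N\ge q$, and let $K$ be a disc about the origin. If the function were differentiable at $0$, homogeneity would make $\beta(\cdot,\lambda)$ a linear combination of the $\beta(\cdot,\lambda_i)$. A Vandermonde determinant rules this out for $\lambda\notin w$.

Compactness of $K$ cannot be dropped. Take $\beta((a,b),\lambda)=\exp(-b(\lambda-a)^2)$. Given $w$, choose distinct $a,a'\notin w$ and put $L=\{a\}$. For the pair $(a,b),(a',b)$, we have $d_w\to0$ and $d_L\to1$ as $b\to\infty$.

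### 3.3 The Logarithm is Needed in the Nonanalytic Case

We prove Theorem 3(b). Let $\Lambda=(0,1)$ and $L=[1/4,3/4]$, and write $\|P\|=\max\{|P(\lambda)|:\lambda\in\mathbb C,\ |\lambda|\le2\}$. We will build short trees of polynomials whose leaves nearly vanish on any prescribed list, and then let the parameter travel along these trees.

For positive integers $q$ and $n$, put

$$B=(2q+1)(k+1)+1,\qquad D=B(n+1),\qquad\varepsilon_j=8^{-D2^j}\quad(0\le j\le n).$$

For $a\in(0,1)$, let $a_j$ be $a$ rounded down to a multiple of $\varepsilon_j$. Note that $a_{j+1}$ determines $a_j$. Set $P_{a,0}=(\lambda-a_0)^D$. To obtain $P_{a,j+1}$, expand $P_{a,j}$ about $a_{j+1}$ and delete the terms of order less than $D-(j+1)B$. Thus $P_{a,j}$ is monic of degree $D$, depends only on $a_j$, and vanishes at $a_j$ to order at least $D-jB\ge B$.

The Taylor coefficients of $P_{a,j}$ at $a_j$ are at most $\|P_{a,j}\|$ in absolute value, and $|a_{j+1}-a_j|<\varepsilon_j$. By the binomial formula, each deleted coefficient is at most $2^{D+1}\varepsilon_j^B\|P_{a,j}\|$. Therefore

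$$\|P_{a,j+1}-P_{a,j}\|\le6^D\varepsilon_j^B\|P_{a,j}\|\le\varepsilon_j^{B-1}\|P_{a,j}\|,\qquad\|P_{a,j}\|\le2\cdot3^D\le\varepsilon_0^{-1}.$$

For $w\in\Lambda^q$, define $R_{w,j}=\varepsilon_0^{q+B}\prod_iP_{\lambda_i,j}$. Then

$$\|R_{w,j}\|\le\varepsilon_0^B,\qquad\|R_{w,j+1}-R_{w,j}\|\le q\varepsilon_0^B\varepsilon_j^{B-1}\le\varepsilon_j^{B-1}.$$

The rounded lists form a tree with at most $\varepsilon_j^{-q}$ vertices at level $j$. Label these vertices by the $R_{w,j}$, and join level $0$ to a root labeled by the zero polynomial. The length $\ell$ of an edge is the norm of the difference of its labels. Since $\varepsilon_{j+1}=\varepsilon_j^2$,

$$\sum_{\text{edges}}\ell^{1/(k+1)}\le\varepsilon_0^{-q}\varepsilon_0^{2q+1}+\sum_j\varepsilon_j^{-2q}\varepsilon_j^{2q+1}\le3\varepsilon_0 .$$

These bounds are summable over all $(q,n)$.

Tour each tree, starting and ending at its root and crossing each edge twice. Spend time $\ell^{1/(k+1)}$ on an edge of length $\ell$, interpolating between its labels by a fixed smooth step function that is flat at both ends. Place the tours on consecutive intervals that accumulate at $x=0$ and fill $(0,x^*]$. Let $\beta(x,\cdot)$ be the polynomial reached at time $x$, and let it be zero outside $(0,x^*]$.

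On an edge, the $j$-th derivative in $x$ has norm $O(\ell^{1-j/(k+1)})$ for $1\le j\le k$. These derivatives and $\beta(x,\cdot)$ itself tend to zero as $x\to0$. So $x\mapsto\beta(x,\cdot)$ is of class $C^k$, with values in the bounded holomorphic functions on $|\lambda|<2$. Take $K=[0,x^*]$.

Now let $w$ be any list of length $q$. For each $n$, some $x_n\in K$ has $\beta(x_n,\cdot)=R_{w,n}$. The factor $P_{\lambda_i,n}$ has a zero within $\varepsilon_n$ of $\lambda_i$, and its derivative on $[0,1]$ is at most its norm. Hence

$$d_w(x_n,0)\le\varepsilon_n\le\exp(-2^n).$$

By Chebyshev's theorem, a monic polynomial of degree $qD$ has maximum modulus at least $8^{-qD}$ on $L$. So

$$d_L(x_n,0)\ge\varepsilon_0^{2q+B}=8^{-B(2q+B)(n+1)}\ge e^{-bn},$$

with $b$ depending only on $q$ and $k$. Thus $\omega(\exp(-2^n))\ge e^{-bn}$ for all $n$. Since $\omega$ is nondecreasing, the conclusion follows for any $\gamma>b/\log2$. ∎

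**Remark 3.2** If we use $k=q+n$ for the tree with indices $(q,n)$, the response is $C^\infty$ in $x$. The lower bound becomes $\omega(\exp(-2^n))\ge\exp(-O(n^3))$, so no finite list satisfies a Hölder estimate. □

## 4 Application to Systems

In each proof it suffices to treat one output coordinate at a time and intersect the resulting sets of good experiments. So we assume $p=1$. Put $Y=\mathbb X^2$ and

$$g_\lambda(x_1,x_2)=\beta(x_1,\lambda)-\beta(x_2,\lambda).$$

**Proof of Theorem 1**

Every compact $K\subseteq\mathbb X$ lies in a finite union of closed coordinate cubes, so we may assume that $K$ is subanalytic. Condition (Z) holds because $\Lambda$ is connected and $\beta$ is analytic. Apply Theorem 4 to $K^2$. Here $s\le\min(2\dim K,2\rho)\le2r$, which also accounts for Remark 1.2.

The set $\{w:c(w)>0\}$ is open and of full measure, hence dense. The norms $\|g_\lambda\|_{k,K^2}$ are bounded for $\lambda$ in a compact set $L$. So (6) shows that every list in this set is stable on $K$, with $C(w)\le A/c(w)$. Intersecting over a countable exhaustion of $\mathbb X$ proves (a). Part (b) is Proposition 2.4 with $n=2r$, and (c) was proved in Section 3.1. ∎

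**Proof of Theorem 3**

Fix a compact $K$ and a finite union $W\subseteq\Lambda$ of closed cubes. The differences $\beta(x_1,\cdot)-\beta(x_2,\cdot)$ form a Lipschitz image of $K^2\subseteq\mathbb R^{2r}$ in some $H^\infty(\Omega)$ with $W\subseteq\Omega$. After scaling, Proposition 2.7 applies with $n=2r$. Exhausting $\mathbb X$ and $\Lambda$ gives the estimate in (a) for almost every $w$.

In particular, the lists that fail to separate some distinguishable pair form a null set. This set is the projection of a locally closed subset of $\mathbb X^2\times\Lambda^{2r+1}$, so it is a countable union of compact null sets. It is therefore also meager. Part (b) was proved in Section 3.3. ∎

### 4.1 A Single Run

We prove Theorem 2. We may assume that $\chi(K)\subseteq S$, and we count the empty input as confined. Write $ab$ for the step input $a$ followed by $b$, and let $E=(U\times(0,\infty))^N$, with $N$ to be chosen.

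Apply Lemma 2.1 to $K^2$ and the family $\{g_v\}$ indexed by all nonempty step inputs. Fix one of the maps $\pi$, and let $v_0$ be the input with $g_{v_0}=g_0$. The main point is that no confined past can hide a point $t\in V$ from the next $N$ steps.

**Lemma 4.1** For all sufficiently large $N$, the following holds. If $a$ is confined and $t\in V$, then $\hat g_{ab}(t)\ne0$ for almost every $b\in E$.

*Proof.* We first find a step input $b$, of any length, with $\hat g_{ab}(t)\neq0$. Let $a^{-1}$ be the list $a$ in reverse order, with its durations negated. Consider lists $b$ having the same input values as $a^{-1}v_0$, but arbitrary real durations $s=(s_1,\dots,s_l)$.

Let $\Delta\subseteq\mathbb R^l$ be the set of $s$ for which the composite flow along $ab$ exists for both parameters in the pair $\pi(t)$. This set is open. It is also connected, since one can shrink $s_l$ to zero, then $s_{l-1}$, and so on. It contains the positive orthant, and it contains the durations $s^*$ of $a^{-1}v_0$.

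The right-hand side of (3), applied to $g_{ab}$, is an analytic function of $s\in\Delta$. At $s^*$ we have $g_{ab}=g_{v_0}$ near $\pi(t)$, so its value there is $1$. It is therefore nonzero at some point of the positive orthant. This gives the required $b$.

Next we bound the length of $b$. For a step input $b$, let $O_b(z_1,z_2,x_1,x_2)$ be the difference between the outputs that $b$ produces from the state $z_1$ with parameter $x_1$ and from the state $z_2$ with parameter $x_2$. This function is analytic on $M^2\times\mathbb X^2$. Apply Noetherianity on a compact semianalytic set containing $S^2\times K^2$. We obtain inputs $b_1,\dots,b_J$ such that every $O_b$ equals $\sum_jc_jO_{b_j}$ near that set, with analytic coefficients $c_j$. Let $N$ be at least the largest length of the $b_j$. This choice does not depend on $a$ or $t$.

Let $\Phi_a$ send $(x_1,x_2)$ to $(z_1,z_2,x_1,x_2)$, where $z_i$ is the state reached under $a$ with parameter $x_i$. Then $g_{ab}=O_b\circ\Phi_a$. Since $a$ is confined, $\Phi_a\circ\pi$ maps $V$ into $S^2\times K^2$. Dividing by $g_0\circ\pi$ and using continuity gives

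$$\hat g_{ab}=\sum_j(c_j\circ\Phi_a\circ\pi)\,\hat g_{ab_j}\quad\text{on }V.$$

So $\hat g_{ab_j}(t)\ne0$ for some $j$. By splitting steps, we may regard $b_j$ as an element of $E$. The function $b\mapsto\hat g_{ab}(t)$ is thus analytic and not identically zero on the connected manifold $E$. ∎

**Proof of Theorem 2**

Let $q=2r+1$. For $\omega_1,\dots,\omega_i\in E$, define $\varphi_{\omega_1\dots\omega_i}$ to be $\hat g_{\omega_1\cdots\omega_i}$ if the input $\omega_1\cdots\omega_{i-1}$ is confined. Otherwise define it to be $\hat g_{v_0}=1$. Confinement is a closed condition, so this definition is measurable.

By Lemma 4.1, we may apply Lemma 2.2 with $s=2r$. It shows that $c(w)>0$ for almost every confined $v\in E^q$, where $w$ is its list of initial segments. Hence (6) holds for every step input.

For inputs in $L$ and parameters in $K$, the triple $(z,u,x)$ remains in a fixed compact set during a bounded time. The variational equations and Gronwall's inequality then bound all derivatives of the response in $x$ up to order $k$, independently of the number of steps. So the norms in (6) are bounded on $L$, and (2) follows. ∎

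## 5 Comments and Relations to Other Work

### 5.1 Exact Identification

The count $2r+1$ for analytic families is due to Sontag [12, 13]. It was extended to $\sigma$-subanalytic families by Amir, Gortler, Avni, Ravina and Dym [3], and to Gaussian sampling and subanalytic model classes in [1]. In [2], it is proved for $C^1$ models in which differences of responses have nondegenerate zeros in the input. Proposition 2.6 allows zeros of any finite order. The smooth counterexamples in [13, §2.3] have differences that vanish on open sets of experiments. What exact identification needs, then, is control of the zeros in the experiment variable. Analyticity in the parameter is what makes the identification stable.

### 5.2 Stability

For compact subanalytic parameter sets, Theorem 1 and Remarks 1.1 and 2.3 answer the stability question raised in [1]. The exponent is that of the full data, whatever the confidence level. For finite-dimensional sampling, Theorem 1(b) gives a constant of order $\varepsilon^{-\nu/(q-2r)}$ with probability $1-\varepsilon$. The Lipschitz theorem of [2] requires only $C^2$ regularity, but its rank conditions exclude degenerate models such as the operon system. Remark 3.2 shows that some such conditions are unavoidable in the smooth class.

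### 5.3 The Techniques

Theorem 4 is a real, global and nonlinear relative of the theorem of Northcott and Rees [11] that an ideal in an $n$-dimensional local ring with infinite residue field has a reduction with $n$ generators. Here we may select members of the family, but we may not take linear combinations of them. For linear projections of semialgebraic sets, the bi-Lipschitz $2r+1$ theorem is proved by Birbrair, Fernandes and Jelonek [5], by avoiding limits of secants. Dividing a parametrized family by a monomial after resolution is a standard device in Watanabe's singular learning theory [15]. Noetherianity is used in [6] to reduce to finitely many measurements.

### 5.4 Nodal Values

Friz and Robinson [8] and Kukavica and Robinson [10] show that almost any $16d+1$ or more point values distinguish the members of suitable sets of functions of box dimension $d$, such as attractors of fluid equations. Proposition 2.6 lowers this requirement to $q>2d$.

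Precisely, let $\mathcal A\subseteq L^2(\Lambda,\mathbb R^p)$ have upper box dimension $d$ and be bounded in every $C^k(W)$. Suppose that differences of distinct members vanish only to finite order. The interpolation inequality

$$\|g\|_{C^k(W)}\le C\|g\|_{L^2}^{\theta}\|g\|_{C^{k'}(W)}^{1-\theta}$$

holds with $\theta\to1$ as $k'\to\infty$. Hence $\mathcal A-\mathcal A$ has box dimension at most $2d$ in each $C^k(W)$, and the proposition applies to its nonzero members. Section 3.1 shows that $q=2d$ can fail when $d$ is an integer.

### 5.5 Restarting

The existence of a single input that separates all distinguishable states of an analytic system is Sussmann's universal input theorem [14]. Retracing a trajectory by analytic continuation, as in Lemma 4.1, is a familiar argument in that subject. Single-experiment stability under rank conditions appears in [2]. Theorem 2 adds a Lipschitz comparison with all step inputs, from $2r+1$ samples and without rank conditions.

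### 5.6 What Remains Open

The constants $A$, $\nu$ and $N$ come from compactness, Noetherianity and resolution, and we give no effective bounds for them. We have not determined the best power $\gamma$ of the logarithm in Theorem 3. For vector outputs, our count is governed by the output coordinate of largest rank. Gaining the factor $1/p$ discussed in [13, §6.9] requires further hypotheses, such as those of [2].

## References

[1] G. S. Alberti, D. Poletti, S. Sanna, M. Santacesaria, Analytic inverse problems with finitely many random measurements, arXiv:2608.14324 (2026).

[2] G. S. Alberti, S. Sanna, M. Santacesaria, Inverse problems with a single random experiment, arXiv:2612.13517 (2026).

[3] T. Amir, S. Gortler, I. Avni, R. Ravina, N. Dym, Neural injective functions for multisets, measures and graphs via a finite witness theorem, *Advances in Neural Information Processing Systems* 36 (2023).

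[4] E. Bierstone, P. Milman, Semianalytic and subanalytic sets, *Publ. Math. IHÉS* 67 (1988), 5–42.

[5] L. Birbrair, A. Fernandes, Z. Jelonek, On the extension of bi-Lipschitz mappings, arXiv:2001.00753 (2020).

[6] C. I. Cârstea, Hölder stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354 (2026).

[7] J. Frisch, Points de platitude d'un morphisme d'espaces analytiques complexes, *Invent. Math.* 4 (1967), 118–138.

[8] P. K. Friz, J. C. Robinson, Parametrising the attractor of the two-dimensional Navier–Stokes equations with a finite number of nodal values, *Physica D* 148 (2001), 201–220.

[9] H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, *Ann. of Math.* 79 (1964), 109–326.

[10] I. Kukavica, J. C. Robinson, Distinguishing smooth functions by a finite number of point values, and a version of the Takens embedding theorem, *Physica D* 196 (2004), 45–66.

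[11] D. G. Northcott, D. Rees, Reductions of ideals in local rings, *Proc. Cambridge Philos. Soc.* 50 (1954), 145–158.

[12] E. D. Sontag, Critical points for least-squares problems involving certain analytic functions, with applications to sigmoidal nets, *Adv. Comput. Math.* 5 (1996), 245–268.

[13] E. D. Sontag, For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification, *J. Nonlinear Sci.* 12 (2002), 553–583.

[14] H. J. Sussmann, Single-input observability of continuous-time systems, *Math. Systems Theory* 12 (1979), 371–393.

[15] S. Watanabe, *Algebraic Geometry and Statistical Learning Theory*, Cambridge University Press, 2009.
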